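\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,booktabs,a4wide}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mi}{\Sigma_{\mathrm{Mi}}}
\newcommand{\pc}{\widehat p}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\PL}{\mathrm{PL}}
\DeclareMathOperator{\Pic}{Pic}
\renewcommand{\labelenumi}{(\roman{enumi})}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Four smooth structures with holonomy $G_2$ on one 7-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

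\begin{abstract}
We construct a closed simply-connected topological 7-manifold with exactly four
oriented smooth structures, each of which carries a metric with holonomy $G_2$.
Three of them remain distinct when orientations are ignored. Previously only
pairs of homeomorphic, non-diffeomorphic $G_2$-manifolds were known. We also
prove that four is the largest possible number for a twisted connected sum
without 2-torsion in its fourth cohomology. The examples are twisted connected
sums of iterated blow-ups of the flag 3-fold, and they are told apart by an
Eells--Kuiper invariant with values in $\Z/4$.
\end{abstract}

\maketitle

\section{Introduction}

How many smooth structures on a single closed topological 7-manifold can carry
metrics with holonomy $G_2$? Crowley and Nordstr\"om \cite{exotic} showed that
there can be two, and to our knowledge no larger number has been found since.
Their examples are 2-connected twisted connected sums. Within that class the
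result cannot be improved, because the underlying topological manifolds never
have more than two smooth structures. In this paper we show that a twisted
connected sum with $\pi_2\cong\Z$ can have four, and that all four can have
holonomy $G_2$.

The manifolds have a simple description. Denote by $\mathcal E_n$ the rank 4
vector bundle over $S^4$ with Euler class 0 and first Pontrjagin class
$n\in4\Z$. Pull $\mathcal E_8$ back to $S^2\times S^2$ by a map of degree one,
and let $X_1$ be obtained from its sphere bundle by surgery on a 2-sphere whose
projection has homology class $(1,-1)$. Let $X_2$ be the sphere bundle of
$\mathcal E_{32}$, and put
\[ X:=X_1\,\#\,X_2^{\#35}. \]
Then $X$ is simply-connected with torsion-free cohomology, $b_2(X)=1$ and
$b_3(X)=36$. Let $\Mi$ be the boundary of the $E_8$-plumbing of signature $-8$,
which generates the group $\Theta_7\cong\Z/28$ of homotopy
7-spheres~\cite{km}. As is customary in this dimension, we count smooth
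structures up to orientation-preserving diffeomorphism.

\begin{thm}
\label{thm:elementary}
The topological manifold underlying $X$ has exactly four smooth structures,
namely $X\#j\Mi$ for $j=0,1,2,3$. Every one of them admits a metric with
holonomy $G_2$. Those with $j=0,1,2$ are pairwise non-diffeomorphic also as
unoriented manifolds.
\end{thm}

\subsection{Twisted connected sums}

The twisted connected sum construction is due to Kovalev \cite{kovalev}, and was
developed by Corti, Haskins, Nordstr\"om and Pacini \cite{cym,g2m}. Its input
is a pair of K3-fibred projective 3-folds $Z_\pm$, called building blocks, and a
suitable identification of a fibre of $Z_+$ with a fibre of $Z_-$. Its output
is a closed simply-connected 7-manifold $M$ with holonomy $G_2$.

By construction, $M$ contains a K3 surface with trivial normal bundle. The
divisibility of the spin characteristic class $p_M=\frac{p_1}{2}(M)$ is
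therefore a factor of 24. This is why the generalised Eells--Kuiper invariant of
\cite{7class}, which is the invariant used in \cite{exotic}, distinguishes at
most two smooth structures on $M$.

\subsection{The classifying invariants}

If $z\in H^2(M)$, then $p_M-2z^2$ may be divisible by 16 although $p_M$ never
is. For instance, if $z$ has square $-4$ on the K3 surface then $p_M-2z^2$
evaluates to $-16$ there. We exploit this for the following class of manifolds.

\begin{defn}
\label{def:adm}
A closed simply-connected spin 7-manifold $M$ is \emph{admissible} if $H^*(M)$
is torsion-free, $H^2(M)$ is infinite cyclic with a generator $z$, and
\[ z^2=2g,\qquad p_M-2z^2=16k \]
for classes $g,k$ that form part of a basis of $H^4(M)$.
\end{defn}

For such $M$ the divisibility of $p_M$ is 4, so the invariant of \cite{7class}
carries no information. In \S\ref{sec:inv} we define invariants
$\varepsilon(M)\in\Z/2$ and $\mu(M)\in\Z/4$ by means of a spin$^c$ coboundary.
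Admissible manifolds with equal $b_3$ and $\varepsilon$ are homeomorphic,
while connected sum with $\Mi$ raises $\mu$ by~1.

\subsection{The main examples}

Our main theorem combines an upper bound with examples that attain it.

\begin{thm}\hfill
\label{thm:main}
\begin{enumerate}
\item Let $M$ be a closed simply-connected smooth 7-manifold that contains a K3
surface with trivial normal bundle, for example any twisted connected sum. Then
the PL manifold underlying $M$ has at most four smooth structures. The
underlying topological manifold has at most $4\cdot|\{x\in H^4(M):2x=0\}|$
smooth structures.
\item There are admissible twisted connected sums $M_0,M_1,M_2,M_3$ with
\[ b_3(M_j)=36,\qquad \varepsilon(M_j)=0,\qquad \mu(M_j)=j . \]
\item $M_j$ is orientation-preservingly diffeomorphic to $X\#j\Mi$.
\end{enumerate}
In particular, among topological manifolds underlying twisted connected sums
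without 2-torsion in $H^4$, the maximal number of smooth structures admitting
holonomy $G_2$ is exactly four.
\end{thm}

Our blocks are obtained from the flag 3-fold $Y\subset\PP^2\times\PP^2$ by
blowing up, one after the other, three curves $C_1,C_2,C_3$ on an anticanonical
K3 surface. The class $z$ is the difference of the two hyperplane classes of
$Y$. The curves are invisible to $z$, but they change the second Chern class.
With the matchings that we choose, the outcome is the formula
\[ \mu(M)=(\gamma_+-1)(\gamma_--1) \bmod 4, \]
where $\gamma_\pm$ is the genus of the last curve blown up in $Z_\pm$. We keep
$Z_+$ of a fixed type with $\gamma_+=2$, and let $Z_-$ run through four types
with the same Betti numbers and $\gamma_-=5,6,3,0$. The blocks are described in
\S\ref{sec:blocks}, they are shown to exist and to match in \S\ref{sec:match},
and the invariants are computed in \S\ref{sec:top}.

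\subsection{Context}

The closest earlier work is \cite{exotic}; see also the survey \cite{cgn}. We
use the spin$^c$ coboundary constructed in \cite{exotic}, and we follow its
approach to non-orthogonal matchings by ``handcrafting'' K3 surfaces. Blowing
up the components of a reducible base curve in turn is a device from \cite{cym}.

The invariants $\varepsilon$ and $\mu$ are combinations of the characteristic
numbers introduced by Eells and Kuiper \cite{ek} and by Kreck and Stolz
\cite{ks88,ks91}. Extensions of those invariants to manifolds with $b_2>0$ and
infinite $H^4$ are studied by Kreck \cite{kreck}, whose diffeomorphism criterion
we apply, and by Wallis \cite{wallis}, who computes them for many twisted
connected sums. The upper bound is an application of classical surgery, in the
spirit of Brumfiel's work on inertia groups \cite{brumfiel}.

Theorem \ref{thm:main}(i) also covers the simply-connected extra-twisted
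connected sums of \cite{xtcs}. Thus neither construction can produce a
simply-connected $M$ for which more than four of the 28 manifolds $M\#j\Mi$ are
distinct. We do not determine whether 2-torsion in $H^4$ can lead to more than
four smooth structures with holonomy $G_2$; by Theorem \ref{thm:main}(i), these
could not all be PL homeomorphic. Nor do we determine whether the bound of four
is attained when orientations are ignored.

\section{Background}

Cohomology has integer coefficients unless others are indicated. We identify
classes of top degree with their integrals.

\subsection{Characteristic classes}

A spin manifold $V$ has a class $p_V\in H^4(V)$ with $2p_V=p_1(V)$, which
reduces mod 2 to the fourth Wu class. If $W$ is spin$^c$ with line bundle
$\mathcal L$, we put $c:=c_1(\mathcal L)$ and
$\pc:=\frac{p_1}{2}(TW\oplus\mathcal L)$, so that $2\pc=p_1(W)+c^2$. We write
$\sigma$ for the signature.

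On a compact oriented 8-manifold $W$, two classes in $H^4(W)$ that vanish on
$\partial W$ have a well-defined product in $\Z$, obtained by lifting one of
them to $H^4(W,\partial W)$. If $H^4(\partial W)$ is torsion-free, this form is
unimodular modulo torsion. Suppose in addition that $W$ is spin and that
$\alpha\equiv p_W \bmod 2$ vanishes on $\partial W$. Then $\alpha$ is
characteristic for the form, so
\begin{equation}
\label{eq:char}
u^2\equiv u\alpha \bmod 2 \quad\text{whenever } u|_{\partial W}=0,
\qquad\text{and}\qquad \alpha^2\equiv\sigma(W) \bmod 8 .
\end{equation}

\subsection{A diffeomorphism criterion}

Let $B:=K(\Z,2)\times K(\Z^b,4)\times B\mathrm{Spin}$. A $B$-structure on a
manifold amounts to a spin structure, a class $z\in H^2$ and classes
$x_1,\dots,x_b\in H^4$. We need the following special case of results of Kreck.

\begin{thm}[{\cite[Theorems 4 and 6]{kreck}}]\hfill
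\label{thm:kreck}
\begin{enumerate}
\item Every closed 7-dimensional $B$-manifold bounds a $B$-manifold.
\item Let $M$ and $M'$ be closed simply-connected 7-dimensional $B$-manifolds
with torsion-free cohomology. Suppose that on each of them $z$ is a basis of
$H^2$ and $x_1,\dots,x_b$ is a basis of $H^4$, and that $z^2$ and $p$ have the
same coordinates on $M$ as on $M'$. Suppose that there is a $B$-bordism $V$ from
$M$ to $M'$ with $\sigma(V)=0$, on which any two classes from $H^4(B;\Q)$ that
vanish on $\partial V$ have product zero. Then $M$ and $M'$ are
orientation-preservingly diffeomorphic.
\end{enumerate}
\end{thm}

\subsection{Definition of twisted connected sums}

A \emph{building block} $(Z,\Sigma)$ is a smooth projective 3-fold $Z$ with a
morphism to $\PP^1$, one fibre of which is a smooth K3 surface
$\Sigma\in|{-}K_Z|$. One requires that $-K_Z$ is primitive in $H^2(Z)$, that
$H^3(Z)$ is torsion-free, and that the image $N$ of $H^2(Z)\to H^2(\Sigma)$ is
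primitive. Throughout, we assume also that the kernel of this map is generated
by $[\Sigma]$. Then $H^4(Z)=H^2(Z)^*$, and we regard $N^*$ as the subgroup of
classes that vanish on $\Sigma$.

Removing a tubular neighbourhood of $\Sigma$ from $Z$ and multiplying by $S^1$
gives a manifold with boundary $S^1\times S^1\times\Sigma$. A \emph{twisted
connected sum} is formed from two such pieces by exchanging the two circles and
identifying the K3 surfaces by a hyper-K\"ahler rotation, called a
\emph{matching}. Let $L$ be the even unimodular lattice of signature $(3,19)$.
The next statement combines the Torelli theorem with the analytic results of
\cite{kovalev,hhn}.

\begin{thm}[{\cite[Proposition 6.2 and Corollary 6.4]{g2m}}]
\label{thm:tcs}
Let $(Z_\pm,\Sigma_\pm)$ be building blocks with markings
$H^2(\Sigma_\pm)\cong L$. Suppose that $k_+,k_-,k_0\in L\otimes\R$ are pairwise
orthogonal of square $1$, that $k_\mp\pm ik_0$ spans $H^{2,0}(\Sigma_\pm)$, and
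that $k_\pm$ is the restriction of a K\"ahler class of $Z_\pm$. Then there is a
matching compatible with the markings, and the twisted connected sum that it
defines admits metrics with holonomy $G_2$.
\end{thm}

\subsection{Topology of twisted connected sums}

In this situation $N_+$ and $N_-$ are sublattices of $L$. By
\cite[Theorem 4.8]{g2m}, the twisted connected sum $M$ is simply-connected and
\begin{equation}
\label{eq:H}
\begin{aligned}
H^2(M)&\cong N_+\cap N_-\quad\text{(by restriction to $\Sigma$)},\\
H^3(M)&\cong\Z\oplus L/(N_++N_-)\oplus(N_+\cap N_-^\perp)
\oplus(N_-\cap N_+^\perp)\oplus H^3(Z_+)\oplus H^3(Z_-).
\end{aligned}
\end{equation}
Let $\flat^\pm:N_\mp\to N_\pm^*\subset H^4(Z_\pm)$ be induced by the form on
$L$.

\begin{prop}[{\cite[\S2.4 and \S3]{exotic}}]
\label{prop:W}
$M$ bounds a compact spin$^c$ manifold $W$, containing $Z_+$ and $Z_-$ in its
interior, with the following properties.
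\begin{enumerate}
\item For $n=2,4$, restriction identifies $H^n(W)$ with the group of pairs in
$H^n(Z_+)\oplus H^n(Z_-)$ that agree on $\Sigma$.
\item $c=(c_1(Z_+),c_1(Z_-))$ and $\pc=(-c_2(Z_+),-c_2(Z_-))$. The class $c$ is
the image of the Poincar\'e dual $\bar c\in H^2(W,M)$ of $[Z_+]+[Z_-]$.
\item The kernel of $H^4(W)\to H^4(M)$ consists of the classes
$(\flat^+x_-,\flat^-x_+)$ with $x_\pm\in N_\pm$. Such a class has square
$2x_+.x_-$, and $\sigma(W)=0$.
\item The image of $H^4(W)\to H^4(M)$ is a direct summand containing all the
torsion.
\end{enumerate}
\end{prop}

We orient $M$ as the boundary of $W$.

\section{An Eells--Kuiper invariant modulo four}
\label{sec:inv}

\subsection{Definition of the invariants}

Let $M$ be admissible. By a \emph{coboundary} of $M$ we mean a compact spin$^c$
manifold $W$ with $\partial W=M$ and $c|_M=0$, together with extensions of
$z,g,k$ to $W$, denoted by the same letters. Spin coboundaries exist by Theorem
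\ref{thm:kreck}(i). As $H^1(M)=0$, the class $c$ has a unique lift
$\bar c\in H^2(W,M)$. The classes
\[ u:=z^2-2g,\qquad \alpha:=\pc-2z^2-16k \]
vanish on $M$. With
\[ \Theta:=-\tfrac5{12}c\,\pc+\tfrac14c^3+\tfrac12z\,(2z^2+2cz+c^2-\pc)
\in H^6(W;\Q), \]
we define
\begin{equation}
\label{eq:def}
\varepsilon(M):=u^2+\bar cz^3 \bmod 2,\qquad
\mu(M):=\frac{\alpha^2-\sigma(W)}8+\bar c\,\Theta \bmod 4 .
\end{equation}

\begin{prop}
\label{prop:inv}
The residues $\varepsilon(M)\in\Z/2$ and $\mu(M)\in\Z/4$ depend only on the
oriented diffeomorphism type of $M$. They satisfy $\mu(-M)=-\mu(M)$ and
$\mu(M\#\Mi)=\mu(M)+1$.
\end{prop}

\begin{proof}
Consider first a closed spin$^c$ 8-manifold with a class $z\in H^2$. The
indices $I_0=\widehat A\,e^{c/2}$ and $I_1=\widehat A\,e^{c/2+z}$ are integers.
Expanding them, with $\widehat A_1=-p_1/24$,
$\widehat A_2=(p_1^2-4\sigma)/896$ and $p_1=2\pc-c^2$, gives
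\[ 28I_0=\frac{\pc^{\,2}-\sigma}8-\frac{5c^2\pc}{12}+\frac{c^4}4,\qquad
24(I_1-I_0)=z^4-\pc z^2+cz(2z^2+2cz+c^2-\pc). \]
Hence
\[ \frac{(\pc-2z^2)^2-\sigma}8+c\,\Theta=28I_0+12(I_1-I_0)\in4\Z . \]
Subtracting $16k$ from $\pc-2z^2$ changes its square by a multiple of 32, so
the expression for $\mu$ vanishes on closed manifolds. So does the expression
for $\varepsilon$, since
$(z^2-2g)^2\equiv z^4\equiv Sq^2(z^3)\equiv cz^3 \bmod 2$.

Now let $W$ and $W'$ be coboundaries of $M$ for the same generator $z$. Since
$M$ is simply-connected, the spin$^c$ structures glue to one on $W\cup_M-W'$.
The classes $z,g,k$ extend to this union by the Mayer--Vietoris sequence. There
$c$, $u$ and $\alpha$ vanish on $M$, so they come from
$H^*(W,M)\oplus H^*(W',M)$. Together with additivity of the signature, this
shows that each expression in \eqref{eq:def}, evaluated on the union, is the
difference of its values on $W$ and $W'$. Thus \eqref{eq:def} is independent of
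the coboundary.

On a spin coboundary the expressions involve $z$ only through $z^2$, so the
sign of $z$ is immaterial, and $\mu$ is an integer by \eqref{eq:char}. The last
two claims follow by reversing the orientation of $W$, and by taking its
boundary connected sum with the $E_8$-plumbing.
\end{proof}

\begin{lem}
\label{lem:X}
The manifold $X$ of Theorem \ref{thm:elementary} is admissible, with
$b_3(X)=36$, $\varepsilon(X)=0$ and $\mu(X)=0$.
\end{lem}

\begin{proof}
Let $X'$ be the sphere bundle over $S^2\times S^2$. The trace $T$ of the
surgery is homotopy equivalent both to $X'\cup e^3$ and to $X_1\cup e^5$. Hence
$X_1$ is simply-connected with $H_2\cong H_3\cong\Z$, and the surjection
$H_4(X_1)\to H_4(T)$ of infinite cyclic groups is an isomorphism. The union
$W_1$ of $T$ with the disc bundle is a spin manifold with boundary $X_1$,
homotopy equivalent to $(S^2\times S^2)\cup e^3$, and restriction to $X_1$ is an
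isomorphism on $H^2$ and $H^4$. On $W_1$ we have $z^2=2g$ and $p=4g$, where
$z=(1,1)$ and $g$ is the orientation class of $S^2\times S^2$.

On $X_2$ and its disc bundle, $p$ is 16 times a generator of $H^4$. So $X$ is
admissible with $b_3=36$. The boundary connected sum of $W_1$ and 35 copies of
the disc bundle is a spin coboundary whose $H^4$ injects into $H^4(X)$. On it
$u$, $\alpha$ and $\sigma$ all vanish.
\end{proof}

\subsection{Homeomorphism classification}

\begin{prop}
\label{prop:class}
If $M$ and $M'$ are admissible, $b_3(M)=b_3(M')$ and
$\varepsilon(M)=\varepsilon(M')$, then $M$ is orientation-preservingly
diffeomorphic to $M'\#r\Mi$ for some $r\in\Z$.
\end{prop}

\begin{proof}
On each manifold, extend $x_1=g$ and $x_2=k$ to a basis of $H^4$. This defines
$B$-structures for which $z^2=2x_1$ and $p=4x_1+16x_2$ on both manifolds. By
Theorem \ref{thm:kreck}(i) there is a $B$-bordism $V$ from $M$ to $M'$. The
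classes from $H^4(B;\Q)$ that vanish on $\partial V$ are spanned by
$u=z^2-2x_1$ and $\alpha=p_V-2z^2-16x_2$. Attaching $V$ to a coboundary of $M$
shows that $u^2\equiv\varepsilon(M')-\varepsilon(M)=0 \bmod 2$. By
\eqref{eq:char}, $u\alpha$ is even too.

We now add closed $B$-manifolds to $V$. The quadric in $\PP^5$, with $z$ the
hyperplane class and all $x_i=0$, has $p=z^2$ and $(u^2,u\alpha)=(2,-2)$. On
$\mathbb HP^2$ the class $p$ generates $H^4$, and taking $x_1=p$ and all other
classes zero gives $(u^2,u\alpha)=(4,-2)$. These two vectors generate
$2\Z\oplus2\Z$, so we can arrange that $u^2=u\alpha=0$ on $V$. Adding copies of
$\pm\mathbb HP^2$ with $z$ and all $x_i$ zero, we arrange further that
$\alpha^2=0$.

Now $\sigma(V)=8r$ for some integer $r$, by \eqref{eq:char}. Boundary connected
sum with $r$ copies of the parallelisable $E_8$-plumbing (reversed if $r<0$)
makes the signature zero, keeps the three products zero, and replaces $M'$ by
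$M'\#r\Mi$. Theorem \ref{thm:kreck}(ii) completes the proof.
\end{proof}

\subsection{Counting smooth structures}

For a closed simply-connected smooth 7-manifold $M$ we use the surgery exact
sequence
\[ [M\times I/\partial,\,G/O]\longrightarrow L_8\cong\Z\longrightarrow
\mathcal S(M)\longrightarrow[M,G/O], \]
in which a generator of $L_8$ acts by connected sum with $\Mi$. For this, and
for the homotopy groups of the classifying spaces below, see
\cite{browder,mm,kirby}.

\begin{prop}
\label{prop:bound}
Let $M$ be a closed simply-connected smooth 7-manifold containing a K3 surface
with trivial normal bundle.
\begin{enumerate}
\item Every smooth manifold $M'$ homeomorphic to $M$ is
orientation-preservingly diffeomorphic to $M'\#4\Mi$.
\item The number of $\Theta_7$-orbits of smooth structures on the topological
manifold underlying $M$ is at most $|\{x\in H^4(M):2x=0\}|$.
\end{enumerate}
\end{prop}

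\begin{proof}
(i) Compose a homeomorphism $M'\to M$ with the Pontrjagin--Thom map of the K3
surface to obtain $f:M'\to S^3$. Rational Pontrjagin classes are topological
invariants, so $p_1(M')f^*\iota=\pm48$ for a generator $\iota$ of $H^3(S^3)$.
Consider the composite
\[ M'\times I/\partial\longrightarrow S^3\times I/\partial
\longrightarrow S^4\longrightarrow G/O, \]
where the first map is induced by $f$, the second has degree one, and the third
generates $\pi_4(G/O)$. The associated vector bundle $\eta$ is pulled back from
a bundle over $S^4$ with $p_1=\pm48$, so $p_1(\eta)^2$ and $p_2(\eta)$ vanish.
By the signature theorem, the surgery obstruction is
\[ \pm\frac18\cdot\frac{p_1(M')}3\cdot\frac{p_1(\eta)}3
=\pm\frac{16\cdot16}8=\pm32 . \]
By exactness $M'\#32\Mi\cong M'$, and $32\Mi=4\Mi$ in $\Theta_7$.

(ii) An orientation-preserving homeomorphism from a smooth manifold to $M$ has
normal invariant in the kernel of $[M,G/O]\to[M,G/\Top]$. Manifolds with the
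same normal invariant lie in the same $\Theta_7$-orbit, so it suffices to bound
this kernel. Since $\PL/O$ is 6-connected and $\pi_7(G/O)=0$, the map
$[M,G/O]\to[M,G/\PL]$ is injective. The kernel of $[M,G/\PL]\to[M,G/\Top]$ is
isomorphic to the cokernel of
\[ [SM,G/\Top]\longrightarrow[M,\Top/\PL]=H^3(M;\Z/2), \]
where $SM$ is the suspension. This map is induced by a class in
$H^4(G/\Top;\Z/2)$ that is non-zero on $\pi_4(G/\Top)\cong\Z$.

Every class in $H^4(SM)=H^3(M)$ is realised by a map from $SM$ to the
3-connected cover of $G/\Top$, because the only obstruction lies in
$H^7(SM;\pi_6(G/\Top))=H^6(M;\Z/2)=0$. So the cokernel is a quotient of
$H^3(M;\Z/2)$ modulo reductions of integral classes. The Bockstein identifies
the latter group with $\{x\in H^4(M):2x=0\}$.
\end{proof}

\section{Blocks from the flag 3-fold}
\label{sec:blocks}

Let $Y\subset\PP^2\times\PP^2$ be a smooth divisor of bidegree $(1,1)$. The
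hyperplane classes $G,H$ form a basis of $H^2(Y)$, with $G^3=H^3=0$ and
$G^2H=GH^2=1$, while $H^3(Y)=0$. Put
\[ h:=G+H,\qquad z:=G-H . \]
Then $-K_Y=2h$. As $c_1c_2(Y)=24$, symmetry gives $c_2(Y)G=c_2(Y)H=6$.

\subsection{The polarising lattices}

For each of the five types $*,0,1,2,3$ in Table \ref{table:blocks}, let $N$ be
the rank 4 lattice generated by $G,H,C_1,C_2,C_3$, subject to the relation
\[ C_1+C_2+C_3=2h . \]
The form is given by $G^2=H^2=2$, $G.H=4$, $G.C_i=H.C_i=d_i$ and the products
$C_i.C_j$ in the table. It respects the relation because in each row
$\sum d_i=12$ and $\sum_jC_i.C_j=4d_i$. The lattice is even, and
\[ h^2=12,\qquad z^2=-4,\qquad z.h=z.C_i=0 . \]

\begin{table}[ht]
\[
\begin{array}{cccccc}
\toprule
\text{type} & (d_1,d_2,d_3) & (C_1^2,C_2^2,C_3^2) &
(C_1.C_2,\,C_1.C_3,\,C_2.C_3) & c_2(Z)E_i & b_3(Z)\\
\midrule
{*} & (4,4,4) & (-2,-2,2)  & (11,7,7) & (34,12,2)  & 4\\
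0 & (3,3,6) & (0,-2,8)   & (5,7,9)  & (24,16,8)  & 12\\
1 & (3,2,7) & (-2,-2,10) & (3,11,7) & (26,12,10) & 12\\
2 & (5,2,5) & (4,-2,4)   & (5,11,5) & (36,8,4)   & 12\\
3 & (7,2,3) & (10,-2,-2) & (7,11,3) & (46,4,-2)  & 12\\
\bottomrule
\end{array}
\]
\caption{The five types of block}
\label{table:blocks}
\end{table}

Two elements of $N^*\subset N\otimes\Q$ will be important. One is
$\zeta:=\frac12z$ and the other is denoted by $\xi$. Their values on
$(G,H,C_1,C_2,C_3)$ are
\begin{equation}
\label{eq:zetaxi}
\zeta=(-1,1,0,0,0),\qquad \xi=(0,0,1,-2,1).
\end{equation}
Their common kernel is $N^0:=\gen{h,\,C_2+2C_3}$.

\subsection{Construction of the blocks}

\begin{constr}
\label{constr:block}
Let $\Sigma\subset Y$ be a smooth anticanonical K3 surface. Suppose that $N$ is
embedded primitively in $H^2(\Sigma)$, that $G$ and $H$ are the hyperplane
classes, and that each $C_i$ is represented by a smooth connected curve. Put
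$Y_0:=Y$. For $i=1,2,3$, let $\pi_i:Y_i\to Y_{i-1}$ be the blow-up of
$C_i\subset\Sigma\subset Y_{i-1}$, with exceptional divisor $E_i$. At each stage
we identify $\Sigma$ with its proper transform, which is again anticanonical.
Set $Z:=Y_3$.
\end{constr}

The existence of such $\Sigma$ is proved in \S\ref{sec:match}. We denote
classes on $Y_i$ and their pull-backs to $Z$ by the same letters.

\begin{prop}
\label{prop:block}
$(Z,\Sigma)$ is a building block whose lattice is $N$, and the last two columns
of Table \ref{table:blocks} give $c_2(Z)E_i$ and $b_3(Z)$. With $a:=C_3^2$,
there are classes $g,k\in H^4(Z)$ such that
\begin{equation}
\label{eq:gk}
z^2=\zeta+2g,\qquad -c_2(Z)-2z^2=-a\xi+16k .
\end{equation}
They evaluate on $\Sigma$ to $-2$ and $-1$ respectively.
\end{prop}

\begin{proof}
The basis $G,H,E_1,E_2,E_3$ of $H^2(Z)$ restricts to $G,H,C_1,C_2,C_3$. So the
image in $H^2(\Sigma)$ is $N$, and the kernel is generated by the primitive
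class $[\Sigma]=-K_Z=2h-\sum E_i$. In particular $\Sigma$ has trivial normal
bundle. As $H^1(\mathcal O_Z)=0$, it follows that $|\Sigma|$ is a pencil without
base points. The group $H^3(Z)\cong\bigoplus H^1(C_i)$ is free of rank
$\sum(C_i^2+2)$.

For the blow-up $\pi:\widetilde Y\to Y'$ of a smooth curve $C$ in a 3-fold, the
standard formulas for Chern classes give
\[ (c_2+c_1^2)(\widetilde Y)\,\pi^*y=(c_2+c_1^2)(Y')\,y,\qquad
c_2(\widetilde Y)E=c_1(Y')\,C . \]
Since $c_1(Z)^2=0$, the first formula gives $c_2(Z)G=c_2(Z)H=6+12=18$. The
class $c_1(Y_i)$ restricts to $\sum_{j>i}C_j$ on $\Sigma$, so the two formulas
together give
\[ c_2(Z)E_i=(c_2+c_1^2)(Y_i)E_i=\sum_{j\ge i}C_i.C_j+\sum_{j>i}C_i.C_j . \]
These are the values in the table. In every row they are congruent to
$a\,(1,-2,1)$ modulo 16.

On the basis $G,H,E_1,E_2,E_3$, the class $z^2\in H^4(Z)$ takes the values
$(-1,-1,0,0,0)$. Comparison with \eqref{eq:zetaxi} now proves \eqref{eq:gk}.
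Finally, $z^2$ and $c_2(Z)$ evaluate on $\Sigma$ to $-4$ and $24$, while $\zeta$
and $\xi$ vanish there.
\end{proof}

\begin{lem}
\label{lem:kahler}
Let $t>0$ be such that $h+2t(C_2+C_3)$, $h+t(C_2+3C_3)$ and $h+t(C_2+2C_3)$ are
nef on $\Sigma$. Then $h+t(C_2+2C_3)$ is the restriction of a K\"ahler class of
$Z$.
\end{lem}

\begin{proof}
Put $A_0:=h$ and $A_i:=\pi_i^*A_{i-1}-tK_{Y_i}$. Assume that $A_{i-1}$ is
ample. As $-K_{Y_i}$ is $\pi_i$-ample, $\pi_i^*A_{i-1}-\tau K_{Y_i}$ is ample
for small $\tau>0$. For $\tau=2t$ this class is nef. Indeed, its restriction to
$\Sigma$ is the $i$th class in the hypothesis, and both of its terms are
non-negative on any curve not contained in the anticanonical divisor $\Sigma$.
By convexity $A_i$ is ample. So $A_3$ is K\"ahler, and it has the required
restriction.
\end{proof}

\section{The matching problem}
\label{sec:match}

Fix $j\in\{0,1,2,3\}$. Let $N_+$ be the lattice of type $*$ and $N_-$ the
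lattice of type $j$. We add subscripts $\pm$ to the notation of
\S\ref{sec:blocks} where necessary.

\subsection{The configuration}

In any of the five lattices, the component of $C_i$ orthogonal to $\gen{G,H}$
is $C_i^\perp=C_i-\frac{d_i}6h$. For $i\ne l$ put
\[ r_{il}:=C_i^\perp.C_l^\perp=C_i.C_l-\tfrac13d_id_l,\qquad
s_i:=-(C_i^\perp)^2=\tfrac13d_i^2-C_i^2 . \]
Since $\sum C_i^\perp=0$, we have
\begin{equation}
\label{eq:super}
-\Bigl(\sum y_iC_i^\perp\Bigr)^2=\sum_{i<l}r_{il}(y_i-y_l)^2 .
\end{equation}
Table \ref{table:lattices} shows that all $r_{il}$ are positive, so $N$ has
signature $(1,3)$. The vector $\xi$ lies in the span of $C_1^\perp$ and
$C_3^\perp$ and has product 1 with each, so
\[ q:=-\xi^2=\frac{s_1+s_3+2r_{13}}{s_1s_3-r_{13}^2}. \]

\begin{table}[ht]
\[
\begin{array}{cccc}
\toprule
\text{type} & (3r_{12},3r_{13},3r_{23}) & (s_1,s_2,s_3) & q\\
\midrule
{*} & (17,5,5) & (22/3,\ 22/3,\ 10/3) & 42/65\\
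0 & (6,3,9)  & (3,\ 5,\ 4)          & 9/11\\
1 & (3,12,7) & (5,\ 10/3,\ 19/3)    & 58/47\\
2 & (5,8,5)  & (13/3,\ 10/3,\ 13/3) & 6/5\\
3 & (7,12,3) & (19/3,\ 10/3,\ 5)    & 58/47\\
\bottomrule
\end{array}
\]
\caption{The form on the orthogonal complement of $G$ and $H$}
\label{table:lattices}
\end{table}

For each $j$ we read off
\begin{equation}
\label{eq:qq}
q_+q_-\le\frac{42}{65}\cdot\frac{58}{47}=\frac{2436}{3055}<\frac45 .
\end{equation}
Extend the forms on $N_\pm$ to an even form on $N_+\oplus N_-$ by
\begin{equation}
\label{eq:config}
x_+.x_-:=\xi_+(x_+)\,\xi_-(x_-)-\zeta_+(x_+)\,\zeta_-(x_-),
\qquad x_\pm\in N_\pm .
\end{equation}
Since $\zeta(z)=-2$ and $\xi(z)=0$, the primitive vector $z_+-z_-$ lies in the
radical. Let
\[ P:=(N_+\oplus N_-)/\gen{z_+-z_-}. \]
Then $N_\pm$ are primitive sublattices of $P$ with intersection $\Z z$, and over
$\Q$ there is an orthogonal decomposition
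\begin{equation}
\label{eq:decomp}
P=N_+^0\perp N_-^0\perp\gen z\perp\gen{\xi_+,\xi_-}.
\end{equation}
Each $N_\pm^0$ has signature $(1,1)$. We have $\xi_\pm^2=-q_\pm$ and
$\xi_+.\xi_-=q_+q_-$, so the last summand is negative definite by
\eqref{eq:qq}. Thus $P$ is an even lattice of signature $(2,5)$. As its rank is
at most 11, it embeds primitively in $L$ by Nikulin
\cite[Theorem 1.12.4]{nikulin}. We fix such an embedding.

\subsection{Short vectors}

Let $\Lambda_\pm$ be the orthogonal complement of $N_\mp^0$ in $P$. It has
signature $(1,4)$ and contains $N_\pm$. It will be the Picard lattice of
$\Sigma_\pm$. In this subsection and the next, $N\subset\Lambda$ stands for
either $N_+\subset\Lambda_+$ or $N_-\subset\Lambda_-$.

The product of $z$ with any element of $P$ is even, and so is that of
$h=z+2H$. So for $v\in\Lambda$ the numbers $d(v):=\frac12v.h$ and
$m(v):=\frac12v.z$ are integers. Let $-s(v)\le0$ be the square of the component
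$v^\perp$ of $v$ orthogonal to $\gen{G,H}$. Then
\begin{equation}
\label{eq:norm}
v^2=\tfrac13d(v)^2-m(v)^2-s(v),\qquad v.G=d(v)+m(v),\qquad v.H=d(v)-m(v).
\end{equation}
Note that $d(G)=d(H)=3$, $d(C_i)=d_i$ and $s(C_i)=s_i$.

\begin{lem}
\label{lem:short}
If $v\in\Lambda$ and $s(v)<6$, then $v$ is congruent modulo $\gen{G,H}$ to $0$
or to some $\pm C_i$. In particular, $s(v)\ge3$ unless $v\in\gen{G,H}$.
\end{lem}

\begin{proof}
Suppose that $v\in\Lambda_\pm\setminus N_\pm$. Then $v=x+y$ with $x\in N_\pm$
and with $y\in N_\mp$ orthogonal to $N_\mp^0$. So $y=t\xi_\mp+t'z$ for rational
$t,t'$, and $t\ne0$ because $y\notin\Z z$. Pairing $y$ with $C_3\in N_\mp$ and
with $\xi_\mp\in N_\mp^*$ shows that $t$ and $tq_\mp$ are integers. Hence
$t^2q_\mp$ is at least the product of the numerator and the denominator of
$q_\mp$, which is at least 30. The component of $v$ orthogonal to $N_\pm$ is
$t(\xi_\mp+q_\mp\xi_\pm)$. Computing its square and using \eqref{eq:qq} gives
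\[ s(v)\ge t^2q_\mp(1-q_+q_-)>6 . \]

We may therefore assume that $v\in N$, say $v\equiv\sum y_iC_i$ modulo
$\gen{G,H}$. If the $y_i$ are pairwise distinct, then \eqref{eq:super} and Table
\ref{table:lattices} give $s(v)\ge r_{12}+r_{13}+r_{23}\ge6$. Otherwise
$v\equiv nC_i$ for some $n$ and $i$, and $s(v)=n^2s_i\ge3n^2$.
\end{proof}

\begin{lem}
\label{lem:roots}
Let $v\in\Lambda$ be non-zero.
\begin{enumerate}
\item If $v^2\ge0$ then $|d(v)|\ge3$.
\item If $v^2=-2$ then $|d(v)|\ge2$ and $|d(v)|>|m(v)|$.
\item If $v^2=-2$ and $d(v)=2$, then either $N$ has type $1$, $2$ or $3$ and
$v=C_2$, or $N$ has type $*$ and $v=h-C_3$.
\item If $v^2=-2$ and $N$ has type $*$, then $d(v)\ne3$.
\end{enumerate}
\end{lem}

\begin{proof}
If $v=xG+yH$ then $d(v)=3(x+y)$ and $v^2=3(x+y)^2-(x-y)^2$. This square is
negative if $d(v)=0$, and reduction mod 3 shows that it is never $-2$. For all
other $v$, Lemma \ref{lem:short} and \eqref{eq:norm} give
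$d(v)^2\ge3(v^2+m(v)^2+3)$. This proves (i) and (ii).

In (iii) we have $s(v)=\frac{10}3-m(v)^2$, so $m(v)=0$. By Lemma
\ref{lem:short}, $v=\pm C_i+nh$ with $s_i=\frac{10}3$ and $\pm d_i+6n=2$. The
tables leave only the stated possibilities. In (iv), $d(v)=3$ would force
$s(v)\in\{4,5\}$, and no $s_i$ takes these values for type $*$.
\end{proof}

\subsection{Handcrafting the K3 surfaces}

We use the following results of Saint-Donat \cite{sd} (see also
\cite[Chapter 3]{reid}) on a non-zero nef class $D$ on a K3 surface. The system
$|D|$ has no base points unless $D=nE+\Gamma$ with $n\ge2$, where $E$ is an
elliptic curve and $\Gamma$ is a $(-2)$-curve. If $|D|$ has no base points, and
$D^2>0$ or $D$ is primitive, then its general member is smooth and connected. A
primitive ample class $D$ with $D^2\ge4$ is very ample unless some class $E$
has $E^2=0$ and $E.D\in\{1,2\}$.

\begin{prop}
\label{prop:k3}
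Let $\Sigma$ be a K3 surface with $\Pic\Sigma=\Lambda$ on which $h$ is ample.
Then $G$ and $H$ embed $\Sigma$ as an anticanonical divisor in a smooth $(1,1)$
divisor $Y\subset\PP^2\times\PP^2$, and each $C_i$ is represented by a smooth
connected curve.
\end{prop}

\begin{proof}
Every non-zero effective class has $d>0$. By Lemma \ref{lem:roots}(ii) and
\eqref{eq:norm}, $G$ and $H$ are positive on all $(-2)$-curves, so they are
ample. By Lemma \ref{lem:roots}(i) and (ii), a class $nE+\Gamma$ as above has
$d\ge8$. Hence every nef class with $d\le7$ is free of base points. Lemma
\ref{lem:roots}(i) also shows that $h$ is very ample.

\smallskip\noindent\emph{The embedding.}
The classes $G$ and $H$ define a morphism $\phi:\Sigma\to\PP^2\times\PP^2$.
Consider the multiplication map $H^0(G)\otimes H^0(H)\to H^0(h)$, from a space
of dimension 9 to one of dimension~8. Its kernel contains no tensor of rank 1.
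A tensor of rank 2 in the kernel would give an equality $x_0/x_1=y_0/y_1$ of
non-constant rational functions, with $x_i\in H^0(G)$ and $y_i\in H^0(H)$. The
divisor of zeros $D$ of this function moves without fixed components, so
$D^2\ge0$ and $d(D)\ge3$. But $G-D$ and $H-D$ are effective and $d(G)=d(H)=3$.
This forces $G=D=H$, which is false.

So every non-zero tensor in the kernel has rank 3. Any pencil of $3\times3$
matrices has a singular member, so the kernel is a line and multiplication is
surjective. The kernel defines a smooth $(1,1)$ divisor $Y$ containing
$\phi(\Sigma)$. Surjectivity and the very ampleness of $h$ show that $\phi$ is
an embedding. By adjunction $K_Y+\Sigma$ is trivial on $\Sigma$. As
$\Pic Y\to\Pic\Sigma$ is injective, $\Sigma$ is anticanonical.

\smallskip\noindent\emph{The curves.}
Since $C_i^2\ge-2$ and $d_i>0$, the class $C_i$ is effective by Riemann--Roch.
We claim that no $(-2)$-curve of class $\delta\ne C_i$ has $\delta.C_i<0$. Such
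a curve would be a proper part of an effective divisor in the class $C_i$, so
$2\le d(\delta)<d_i$.

Suppose first that $C_i^2>0$, and write $d=d(\delta)$. We have
$\delta.C_i=\frac13dd_i+\delta^\perp.C_i^\perp\le-1$, so the Cauchy--Schwarz
inequality gives
\[ (\tfrac13dd_i+1)^2\le s(\delta)s_i\le(2+\tfrac13d^2)s_i . \]
This rearranges to $C_i^2d^2+2d_id+3\le6s_i$, and hence
$4C_i^2+4d_i+3\le6s_i$. The possible triples $(C_i^2,d_i,6s_i)$ are
\[ (2,4,20),\quad(8,6,24),\quad(10,7,38),\quad(4,5,26), \]
and each of them violates this inequality.

If $C_i^2\le0$, then either $d_i\le3$, or $d_i=4$ and the type is $*$. By Lemma
\ref{lem:roots}(iv) we get $d(\delta)=2$ in both cases, so $\delta$ is one of
the classes in Lemma \ref{lem:roots}(iii). But $C_2.C_i>0$ for $i\ne2$, and for
type $*$ we have $(h-C_3).C_1=(h-C_3).C_2=1$. This proves the claim.

If $C_i^2=-2$, then an effective divisor in the class $C_i$ has a component
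with negative product with $C_i$. That component is a $(-2)$-curve, and by the
claim its class is $C_i$. If $C_i^2\ge0$, the claim says that $C_i$ is nef. It
is primitive and $d_i\le7$, so it is represented by a smooth connected curve.
\end{proof}

\subsection{Existence of matchings}

\begin{prop}
\label{prop:match}
There are blocks $Z_+$ of type $*$ and $Z_-$ of type $j$, given by Construction
\ref{constr:block}, that satisfy the hypotheses of Theorem \ref{thm:tcs} with
the given embeddings $N_\pm\subset P\subset L$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:roots}(ii), $h_\pm$ is orthogonal to no $(-2)$-class of
$\Lambda_\pm$, so it lies in an open Weyl chamber. Choose an irrational $t>0$ so
small that, for both signs, the three classes in Lemma \ref{lem:kahler} lie in
the same chamber as $h_\pm$. Let $k_\pm\in N_\pm^0\otimes\R$ be the positive
multiple of $h+t(C_2+2C_3)$ of square 1. The lattice $P^\perp$ has signature
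$(1,14)$. Choose $k_0\in P^\perp\otimes\R$ of square 1, orthogonal to no
non-zero vector of $P^\perp$. The classes $k_+,k_-,k_0$ are pairwise
orthogonal.

By surjectivity of the period map, there are marked K3 surfaces $\Sigma_\pm$
with $H^{2,0}(\Sigma_\pm)$ spanned by $k_\mp\pm ik_0$. An element of $L$
orthogonal to $k_0$ lies in $P$. Since $t$ is irrational, an element of $L$
orthogonal to $k_\mp$ is orthogonal to all of $N_\mp^0$. Thus
$\Pic\Sigma_\pm=\Lambda_\pm$.

Composing the marking with $-1$ or with reflections in $(-2)$-classes of
$\Lambda_\pm$ does not change the line $H^{2,0}$. We may therefore assume that
the chamber containing $h_\pm$ is the ample cone. By Proposition \ref{prop:k3},
Construction \ref{constr:block} applies to $\Sigma_\pm$. By Lemma
\ref{lem:kahler}, $k_\pm$ is the restriction of a K\"ahler class of the
resulting block.
\end{proof}

\section{Topology of the examples}
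\label{sec:top}

\subsection{Computing the invariants}

Let $M_j$ be the twisted connected sum provided by Proposition \ref{prop:match}
and Theorem \ref{thm:tcs}.

\begin{prop}
\label{prop:top}
$M_j$ is admissible, with $b_3(M_j)=36$, $\varepsilon(M_j)=0$ and
$\mu(M_j)=j$.
\end{prop}

\begin{proof}
Write $M=M_j$. We have $N_+\cap N_-=\Z z$, the sum $N_++N_-=P$ is primitive of
rank 7, and $N_\pm\cap N_\mp^\perp=N_\pm^0$ has rank 2. By \eqref{eq:H},
$H^2(M)\cong\Z$ and $H^3(M)$ is free of rank
\[ 1+15+2+2+4+12=36 . \]

Let $W$ be as in Proposition \ref{prop:W}. The class $z:=(z_+,z_-)\in H^2(W)$
restricts to a generator of $H^2(M)$. By Proposition \ref{prop:block}, the pairs
$g:=(g_+,g_-)$ and $k:=(k_+,k_-)$ of classes from \eqref{eq:gk} agree on
$\Sigma$, so they define elements of $H^4(W)$. They satisfy
\[ u=z^2-2g=(\zeta_+,\zeta_-),\qquad
\alpha=\pc-2z^2-16k=-(a_+\xi_+,\,a_-\xi_-). \]
By \eqref{eq:config}, the image of $\flat^\pm$ is spanned by
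$\flat^\pm(G_\mp)=\zeta_\pm$ and $\flat^\pm(C_{3,\mp})=\xi_\pm$. So the kernel
of $H^4(W)\to H^4(M)$ is spanned by $(\zeta_+,0)$, $(\xi_+,0)$, $(0,\zeta_-)$
and $(0,\xi_-)$. In particular $u$ and $\alpha$ vanish on $M$.

Evaluation on $H$ and $E_3$ in the two blocks gives four homomorphisms
$H^4(W)\to\Z$ dual to these four classes. Hence the kernel is a direct summand
of the free group $H^4(W)$, and $H^4(M)$ is torsion-free by Proposition
\ref{prop:W}(iv). By Poincar\'e duality all of $H^*(M)$ is torsion-free.

Next evaluate on the classes $h$ and $E_2+2E_3$ of $Z_+$. These two
homomorphisms $H^4(W)\to\Z$ vanish on the kernel, so they descend to the image
of $H^4(W)$, which is a direct summand of $H^4(M)$. By \eqref{eq:gk} and the
first row of Table \ref{table:blocks}, they take the values $(-1,0)$ on $g$ and
$(-2,-1)$ on $k$. So $g$ and $k$ restrict to part of a basis of $H^4(M)$. Thus
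$M$ is admissible, and $W$ is a coboundary in the sense of \S\ref{sec:inv}.

Proposition \ref{prop:W}(iii) gives $\sigma(W)=0$ and
\[ u^2=2\,G_+.G_-=-2,\qquad
\alpha^2=2a_+a_-\,C_{3,+}.C_{3,-}=2a_+a_- . \]
Multiplying a class by $\bar c$ amounts to integrating it over $Z_+$ and $Z_-$.
On each block we have
\[ c^2=0,\qquad c\,\pc=-24,\qquad cz^2=-4,\qquad z^3=0,\qquad z\,\pc=0 . \]
So $\Theta$ integrates to $10-4=6$ over each block, which gives
$\bar c\,\Theta=12$, and $\bar cz^3=0$. Therefore
\[ \varepsilon(M)=0,\qquad \mu(M)=\frac{a_+a_-}4 \bmod 4 . \]
Here $a_+=2$, while $a_-=8,10,4,-2$ for $j=0,1,2,3$. Hence $\mu(M_j)=j$.
\end{proof}

\subsection{Proof of the main theorem}

Since $\PL/O$ is 6-connected, the smooth structures on a closed connected PL
7-manifold form a single $\Theta_7$-orbit. By Proposition \ref{prop:bound}(i),
each orbit occurring in Theorem \ref{thm:main}(i) has at most four elements.
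Together with Proposition \ref{prop:bound}(ii), this proves part (i).

Part (ii) is Proposition \ref{prop:top}. By Lemma \ref{lem:X} and Proposition
\ref{prop:class}, $M_j$ is orientation-preservingly diffeomorphic to $X\#r\Mi$
for some $r$. Comparing the values of $\mu$ gives $r\equiv j \bmod 4$. As $X$ is
homeomorphic to $M_j$, Proposition \ref{prop:bound}(i) allows us to take $r=j$.
This proves (iii). The $M_j$ are thus homeomorphic and have torsion-free
cohomology, they admit metrics with holonomy $G_2$, and $\mu$ distinguishes
them. So the bound of four is attained. \qed

\medskip
Theorem \ref{thm:elementary} follows. The $M_j$ account for all smooth
structures by Theorem \ref{thm:main}(i). Reversing the orientation changes the
sign of $\mu$, so $M_0$, $M_1$ and $M_2$ are distinct as unoriented manifolds.

\begin{rmk}
Metrics with holonomy $G_2$ are Ricci-flat. For every $n\ge0$, the products
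$M_j\times T^n$ with $j=0,1,2$ are therefore three homeomorphic closed
Ricci-flat manifolds. They are pairwise non-diffeomorphic. Indeed, for $n\ge1$ a
diffeomorphism $M_i\times T^n\to M_j\times T^n$ can be composed with a linear
automorphism of $T^n$ so as to induce the identity on $\pi_1$. Lifting it to
infinite cyclic covers yields an $h$-cobordism between $M_i\times T^{n-1}$ and
$M_j\times T^{n-1}$. This is a product because the Whitehead group of
$\Z^{n-1}$ vanishes, and the claim follows by induction.
\end{rmk}

\end{document}
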